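\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\du}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\U}{\mathrm{U}(1)}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
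\newcommand{\Zent}{\mathrm{Z}}
\newcommand{\dPic}{\mathrm{DPic}}

\begin{document}

\title[Reconstruction of noncommutative principal bundles]{Reconstruction of noncommutative principal $\U$-bundles from arbitrary line bimodules with connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\'Ca\'ci\'c's correspondence between Hermitian line bimodules with connection and differentiable quantum principal $\U$-bundles requires the curvature to be an eigenvector of the Fr\"ohlich automorphism. We extend it to all Hermitian line bimodules with connection and all bicovariant calculi on $\U$. More generally, for the dual of any discrete group, we prove that the total calculi over a given horizontal calculus are in bijection with the equivariant null-homotopies of its curvature. If the orbit of the Chern class spans a space of dimension $m$, then the least possible dimension $n$ of the fibre satisfies $n\le m\le n(n+3)/2$, and both bounds are sharp. Over a closed manifold $X$, this gives the optimal bound $n\le b_2(X)$. Finally, the $q$-monopole admits exactly three total calculi with $1$-dimensional fibre. For one of them, unlike Woronowicz's, the spin Dirac operator of quantum $\CP^1$ has a faithful lift whose commutators are bounded after a single twist.
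\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a closed manifold, an electromagnetic potential may be presented either as a unitary connection on a Hermitian line bundle or as a principal connection on a circle bundle. Over a noncommutative (NC) manifold $(B;\Omega_B,\du_B)$, the second presentation is harder to come by, since it calls for compatible differential calculi on the total space and on the structure group. A Hermitian line $B$-bimodule with connection $E$ has a closed central curvature $2$-form $\bF$, and it acts on the graded centre $\Zent(\Omega_B)$ by its \emph{Fr\"ohlich automorphism} $\Phi$. Given $\kappa>0$, equip $\U$ with the $1$-dimensional calculus in which $z\,\du z=\kappa\,\du z\,z$. \'Ca\'ci\'c \cite[\S3.4]{C} proved that the resulting differentiable quantum principal $\U$-bundles with connection are equivalent to those $E$ for which
\begin{equation}\label{eq:eigen}
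\Phi(\bF)=\kappa\bF .
\end{equation}

When \eqref{eq:eigen} fails, one can enlarge the calculus on $\U$. \DJ{}ur\dj{}evi\'c \cite{D0,D2} constructs a total calculus, for any compact matrix quantum group, whenever the curvature descends to the invariant $1$-forms of that group, and Salda\~na \cite{S} has made this construction into an equivalence of categories. For $\U$, the fibre must then have dimension at least that of the span of the forms $\Phi^k(\bF)$. This can be infinite for every choice of connection, even over the ordinary $2$-sphere (Example~\ref{ex:sphere}). These results all concern connections that are \emph{regular} and \emph{multiplicative}; see also \cite{C21} for moduli of total calculi through degree $2$ that carry strong bimodule connections. As \DJ{}ur\dj{}evi\'c points out \cite{Dchar}, a total calculus need not admit a connection of either kind.

Our aim is to classify total calculi without assuming regularity or multiplicativity. The failure of these two properties turns out to be measured by a single linear map, and the only constraint on this map is that it trivialise the curvature. We borrow two ideas from Lie theory: Hopf's description of central extensions by a free presentation, and Sridharan's deformation of enveloping algebras by central terms \cite{Sr}. Connection forms obeying Clifford relations, which will appear throughout, are familiar from the NC Weil algebra of Alekseev--Meinrenken \cite{AM}. Our method uses cocommutativity, so it covers tori and all other duals of discrete groups but not general compact quantum groups.

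\subsection*{Overview of results}

In \S\ref{sec:2}, we attach a complex $R$ of $\Gamma$-modules to each bicovariant calculus on the dual of a discrete group $\Gamma$. The curvature of a horizontal calculus becomes a cocycle $w:R\to\Zent(\Omega_B)$ of degree $1$. In \S\ref{sec:3}, we prove our main result, Theorem~\ref{thm:main}: total calculi correspond bijectively to equivariant maps $\chi:R\to\Zent(\Omega_B)$ of degree $0$, with skew-adjoint values, such that
\[
\chi\circ\partial-\du_B\circ\chi=w.
\]
The constructions of \DJ{}ur\dj{}evi\'c and \'Ca\'ci\'c are the case $\chi=0$.

In \S\ref{sec:4}, we deduce an equivalence of categories for every bicovariant calculus on $\U$ (Theorem~\ref{thm:equiv}). Already for the $1$-dimensional calculi of \cite{C}, the condition \eqref{eq:eigen} is replaced by a weaker one: $(\Phi-\kappa)\bF$ must lie in $\ker(\Phi-\kappa^2)$ up to the differential of a central $1$-form. We then show that a finite-dimensional fibre is possible exactly when the orbit of the \emph{cohomology class} of $\bF$ has finite-dimensional span, with sharp bounds in both directions (Theorem~\ref{thm:dim}).

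In \S\ref{sec:5}, we lift commutator representations to all of these bundles with finite-dimensional fibre. Every solution of \eqref{eq:eigen} with $\kappa\neq1$ yields a second bundle, with parameter $\sqrt\kappa$. For the $q$-monopole and the real multiplication instanton, the vertical and horizontal twists of this second bundle coincide. Thus, the incompatibility of twists found in \cite[\S4.4]{C} can be removed without changing the base calculus or the line bimodule with connection.

We follow three running examples: the commutative case (\ref{ex:classical}, \ref{ex:sphere}), the $q$-monopole (\ref{ex:hopf}, \ref{ex:twist}), and the real multiplication instanton (\ref{ex:heis}, \ref{ex:twist}).

\section{Curvature as an obstruction cocycle}\label{sec:2}

Brackets, derivations, centralisers, and tensor products are graded throughout. Involutions satisfy $(\alpha\beta)^*=(-1)^{|\alpha||\beta|}\beta^*\alpha^*$, so that skew-adjoint elements form a real graded Lie algebra. A \emph{$*$-exterior algebra} over a unital $*$-algebra $A$ is a graded $*$-algebra $\Omega$ with $\Omega^0=A$ and a $*$-preserving derivation $\du$ of degree $1$, such that $\du^2=0$ and $\Omega$ is generated by $A$ and $\du A$. For a real graded Lie algebra $\mathfrak g$, we denote by $U(\mathfrak g)$ the enveloping algebra of its complexification, with $x^*=-x$ for $x\in\mathfrak g$.

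Fix a unital pre-$\mathrm C^*$-algebra $B$ with $*$-exterior algebra $(\Omega_B,\du_B)$. Let $\fz$ be the real cochain complex of skew-adjoint elements of $\Zent(\Omega_B)$. Fix also a discrete group $\Gamma$ with identity $e$, and let $G$ be the compact quantum group with function algebra $\bC[\Gamma]$.

\subsection{Calculi on the structure group}

\begin{definition}[cf.\ Woronowicz \cite{W}, Majid--Tao \cite{MT}]
A \emph{bicovariant calculus} on $G$ is a $*$-exterior algebra $\Omega_G$ over $\bC[\Gamma]$, such that $\gamma\mapsto\gamma\otimes\gamma$ extends to a morphism of differential graded algebras $\Delta:\Omega_G\to\Omega_G\otimes\Omega_G$.
\end{definition}

Let $\ff$ be the free real graded Lie algebra on generators $x_\gamma$ of degree $1$, where $\gamma\in\Gamma\setminus\{e\}$, and put $x_e=0$. Thus, $U(\ff)$ is the free algebra on these generators. Define an action of $\Gamma$ on $\ff$ and a derivation $\partial$ by
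\[
\gamma\cdot x_\eta=x_{\gamma\eta}-x_\gamma,\qquad \partial x_\gamma=\tfrac12[x_\gamma,x_\gamma]=x_\gamma^2 .
\]
Then $\partial^2=0$ and
\begin{equation}\label{eq:gauge}
\partial(\gamma\cdot x)=\gamma\cdot\partial x+[x_\gamma,\gamma\cdot x]\qquad(x\in\ff).
\end{equation}
Indeed, it suffices to take $x=x_\eta$, where \eqref{eq:gauge} reads $y^2-a^2=(y-a)^2+[a,y-a]$ for $y=x_{\gamma\eta}$ and $a=x_\gamma$. The following is an instance of the Milnor--Moore theorem \cite{MM}.

\begin{proposition}\label{prop:calculi}
Bicovariant calculi on $G$ correspond bijectively to graded ideals $\fr\subseteq\ff$ that are stable under $\Gamma$ and $\partial$. If $x\mapsto\bar x$ denotes the quotient map onto $\fl=\ff/\fr$, then
\[
\Omega_G=U(\fl)\rtimes\Gamma,\qquad \du\gamma=\bar x_\gamma\gamma,\qquad \du\bar x=\overline{\partial x},\qquad \Delta\bar x=\bar x\otimes1+1\otimes\bar x.
\]
\end{proposition}

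\begin{proof}
Given $\fr$, these formulae define a bicovariant calculus; compatibility of $\du$ with the crossed product relations is \eqref{eq:gauge}.

Conversely, let $\Omega_G$ be given. The forms $c_\gamma=\du\gamma\,\gamma^{-1}$ are skew-adjoint and primitive, and they satisfy $\gamma c_\eta\gamma^{-1}=c_{\gamma\eta}-c_\gamma$ and $\du c_\gamma=c_\gamma^2$. Hence, the kernel $\fr$ of the Lie homomorphism $x_\gamma\mapsto c_\gamma$ is stable under $\Gamma$ and $\partial$, and we obtain a surjection $U(\fl)\rtimes\Gamma\to\Omega_G$ that respects coproducts. It is injective on $\fl\otimes_\bR\bC$, since $\fl$ embeds in the skew-adjoint forms. A non-zero element of least degree in its kernel on $U(\fl)$ would be primitive, and so would lie in $\fl\otimes_\bR\bC$. Thus, it is injective on $U(\fl)$. Finally, the images of the spaces $U(\fl)\gamma$ are independent, because the component of $\Delta(u\gamma)$ in $\bC[\Gamma]\otimes\Omega_G$ is $\gamma\otimes u\gamma$.
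\end{proof}

\begin{definition}
The \emph{fibre dimension} of $\Omega_G$ is the dimension of $V=\fl^1$. The \emph{relation complex} of $\Omega_G$ is $R=\fr/[\ff,\fr]$ with the differential $\partial$.
\end{definition}

By \eqref{eq:gauge}, $R$ is a cochain complex of real $\Gamma$-modules. The submodule $R^1=\fr^1$ of $\ff^1$ encodes the first-order calculus. The map $\frac12[x,y]\mapsto\bar x\bar y$ identifies $\ff^2/[\ff^1,\fr^1]$ with the symmetric square $S^2V$, so that $R^2\subseteq S^2V$. For given $\fr^1$, there are two extreme choices of $\fr$.
\begin{enumerate}
\item \emph{Woronowicz's exterior algebra} has $\fr=\fr^1\oplus\ff^{\ge2}$, whence $R=\fr^1\oplus S^2V$.
\item The \emph{maximal prolongation} has $\fr$ equal to the ideal generated by $\fr^1$ and $\partial\fr^1$, which is $\Gamma$-stable by \eqref{eq:gauge}. Here $R=R^1\oplus\partial R^1$.
\end{enumerate}

\begin{example}\label{ex:circle}
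Let $G=\U$, so that $\Gamma$ is infinite cyclic on a generator $z$. Write $t$ for the action of $z$, and put $\xi=x_z$. Since $x_{z^j}=\frac{t^j-1}{t-1}\xi$, the $\bR[t^{\pm1}]$-module $\ff^1$ is freely generated by $\xi$. Hence, $\fr^1$ is generated by $f\xi$, where either $f=0$ and $\dim V=\infty$, or $f\in\bR[t]$ is monic with $f(0)\ne0$ and $\dim V=\deg f$. We say that $\Omega_G$ has \emph{type} $f$.

For $f\ne0$, let $\tilde f$ be the minimal polynomial of $t$ on the cyclic module generated by $\partial(f\xi)\in S^2V$. Each root of $\tilde f$ is a product of two roots of $f$, and $\deg\tilde f\le n(n+1)/2$ for $n=\deg f$. If $(t-1)f=\sum_ja_jt^j$, then $f\xi=\sum_ja_jx_{z^j}$, so that $\partial(f\xi)=\sum_ja_j\bar x_{z^j}^2$ in $S^2V$. We shall need two cases.

First, suppose that $f$ has distinct real roots $\kappa_1,\dots,\kappa_n$, none equal to $1$. Choose corresponding eigenvectors $v_i\in V$ with $\bar\xi=\sum_i(\kappa_i-1)v_i$. Then $\bar x_{z^j}=\sum_i(\kappa_i^j-1)v_i$, so that
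\begin{equation}\label{eq:roots}
\partial(f\xi)=\sum\nolimits_{i,k}(\kappa_i\kappa_k-1)f(\kappa_i\kappa_k)\,v_iv_k .
\end{equation}
Second, suppose that $f=t-\kappa$ for $\kappa\in\bR^\times$. Then
\begin{equation}\label{eq:onedim}
\partial(f\xi)=\bar x_{z^2}^2-(1+\kappa)\bar x_z^2=\kappa(1+\kappa)\,\bar\xi^2\in S^2V.
\end{equation}
We denote Woronowicz's exterior algebra of type $t-\kappa$ by $\Omega_\kappa$. For $\kappa>0$, these are the calculi of \cite[\S3.4]{C}, and $\Omega_1$ is the de Rham calculus.
\end{example}

\subsection{Horizontal calculi}

By a \emph{weight grading} of a graded $*$-algebra $A$, we mean a $\Gamma$-grading $A=\bigoplus_\gamma A_\gamma$ by graded subspaces with $A_\gamma^*=A_{\gamma^{-1}}$. A \emph{frame of weight $\gamma$} is a finite family $(u_i)$ in $A^0_\gamma$ with $\sum_iu_iu_i^*=1$.

\begin{definition}[{\DJ{}ur\dj{}evi\'c \cite{D0}, cf.\ \cite[\S3.3]{C}}]
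A \emph{horizontal calculus} over $B$ consists of:
\begin{enumerate}
\item a weight-graded graded $*$-algebra $\Omega_\hor$ with $(\Omega_\hor)_e=\Omega_B$ that has frames of every weight;
\item a weight- and $*$-preserving derivation $\nabla$ of $\Omega_\hor$ of degree $1$ that extends $\du_B$.
\end{enumerate}
We write $P=\Omega_\hor^0$.
\end{definition}

Note that $\Omega_\hor=P\cdot\Omega_B$, since $\omega=\sum_iu_i(u_i^*\omega)$. The next lemma is the standard construction of the Fr\"ohlich or Miyashita--Ulbrich action.

\begin{lemma}\label{lem:frames}
Let $A$ be a weight-graded graded $*$-algebra containing $\Omega_\hor$, and let $C$ be the centraliser of $\Omega_B$ in $A_e$.
\begin{enumerate}
\item Let $T:(\Omega_\hor)_\gamma\to A_\gamma$ be linear of degree $n$ with $T(\beta\omega\beta')=(-1)^{n|\beta|}\beta T(\omega)\beta'$ for $\beta,\beta'\in\Omega_B$. Then $T$ is left multiplication by a unique element of $C^n$.
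\item There is a unique action $\Phi$ of $\Gamma$ on $C$ by $*$-automorphisms, such that $\omega c=(-1)^{|\omega||c|}\Phi_\gamma(c)\,\omega$ for $c\in C$ and $\omega\in(\Omega_\hor)_\gamma$. It is given by $\Phi_\gamma(c)=\sum_iu_icu_i^*$ for any frame $(u_i)$ in $P$ of weight $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $a\in A$ is determined by the products $au_i$, which gives uniqueness. For (1), the element $a=\sum_iT(u_i)u_i^*$ satisfies $a\omega=\sum_iT(u_iu_i^*\omega)=T(\omega)$. Hence, $[a,\beta]u_i=0$ for all $\beta\in\Omega_B$, so that $a\in C$. For (2), apply (1) to $T(\omega)=(-1)^{|\omega||c|}\omega c$. Multiplicativity and the identity $\Phi_\gamma\Phi_\eta=\Phi_{\gamma\eta}$ follow from uniqueness, and the formula shows that $\Phi_\gamma$ preserves adjoints.
\end{proof}

Taking $A=\Omega_\hor$ gives an action of $\Gamma$ on $\fz$. Applying $\nabla$ to $pc=\Phi_\gamma(c)p$ shows that this action commutes with $\du_B$. The derivation $\nabla^2$ vanishes on $\Omega_B$, so there are unique $K_\gamma\in\Zent(\Omega_B)^2$ with
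\[
\nabla^2\omega=K_\gamma\omega\qquad(\omega\in(\Omega_\hor)_\gamma).
\]
The Leibniz rule gives $K_{\gamma\eta}=K_\gamma+\Phi_\gamma(K_\eta)$. Applying $\nabla^2$ to $\sum_iu_iu_i^*=1$ gives $K_\gamma^*=-K_\gamma$, while $\nabla\nabla^2=\nabla^2\nabla$ gives $\du_BK_\gamma=0$. Hence, we obtain an equivariant linear map of degree $1$,
\[
w:\ff\to\fz,\qquad w(x_\gamma)=K_\gamma,\qquad w(\ff^{\ge2})=0.
\]
It induces a map $R\to\fz$, again denoted by $w$. Since $w\partial=0$ and $\du_Bw=0$, this is a $1$-cocycle in the complex $\operatorname{Hom}_\Gamma(R,\fz)$ of homogeneous equivariant real-linear maps, with differential $\phi\mapsto\phi\partial-(-1)^{|\phi|}\du_B\phi$.

\section{Reconstruction of total calculi}\label{sec:3}

Throughout this section, fix a bicovariant calculus $\Omega_G$ and a horizontal calculus $(\Omega_\hor,\nabla)$ over $B$.

\subsection{The classification theorem}

\begin{definition}[{\DJ{}ur\dj{}evi\'c \cite{D2}; cf.\ \cite{BM,DLW}}]\label{def:total}
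A weight-graded $*$-exterior algebra $(\Omega_P,\du)$ over $P$, with weight-preserving $\du$, is \emph{complete} if the map $p\mapsto p\otimes\gamma$, for $p\in P_\gamma$, extends to a morphism of differential graded algebras $\delta:\Omega_P\to\Omega_P\otimes\Omega_G$. Its \emph{horizontal forms} are then the elements of $\delta^{-1}(\Omega_P\otimes\bC[\Gamma])$.

A \emph{total calculus over $\Omega_\hor$} is a complete calculus whose algebra of horizontal forms is $\Omega_\hor$ and whose differential extends $\du_B$. An \emph{isomorphism} of total calculi is an isomorphism of differential graded algebras that is the identity on $\Omega_\hor$.
\end{definition}

If $\omega$ has weight $\gamma$, then $\delta\omega\in(\Omega_P)_\gamma\otimes\Omega_G$, and its component in $\Omega_P\otimes\bC[\Gamma]$ is $\omega\otimes\gamma$; both statements can be checked on $P$ and $\du P$. Thus, $\omega$ is horizontal if and only if $\delta\omega=\omega\otimes\gamma$. We stress that Definition~\ref{def:total} imposes no relation between $\du$ and $\nabla$.

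\begin{theorem}\label{thm:main}
Isomorphism classes of total calculi over $\Omega_\hor$ are in bijection with the $\Gamma$-equivariant real-linear maps $\chi:R\to\fz$ of degree $0$ that satisfy
\begin{equation}\label{eq:main}
\chi\circ\partial-\du_B\circ\chi=w .
\end{equation}
The total calculus $\Omega_\chi$ corresponding to $\chi$ is generated by $\Omega_\hor$ and $U(\ff)$ subject to
\begin{align}
\omega x&=(-1)^{|\omega||x|}(\gamma\cdot x)\,\omega&&(\omega\in(\Omega_\hor)_\gamma,\ x\in\ff),\label{eq:cross}\\
r&=\chi(r)&&(r\in\fr),\label{eq:rel}
\end{align}
and its differential is given by
\begin{equation}\label{eq:diff}
\du\omega=x_\gamma\omega+\nabla\omega,\qquad \du x=\partial x-w(x).
\end{equation}
In particular, a total calculus exists if and only if $[w]=0$ in $H^1(\operatorname{Hom}_\Gamma(R,\fz))$. In that case, the isomorphism classes form an affine space over the space of equivariant cochain maps $R\to\fz$.
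\end{theorem}

We first impose \eqref{eq:cross} alone. This gives the twisted tensor product $W=U(\ff)\otimes\Omega_\hor$, a weight-graded $*$-algebra in which $\ff$ has weight $e$ and centralises $\Omega_B$. It is what \DJ{}ur\dj{}evi\'c's construction \cite[\S3]{D0} yields for the universal calculus on $G$.

\begin{lemma}\label{lem:universal}
The formulae \eqref{eq:diff} make $W$ into a $*$-exterior algebra over $P$.
\end{lemma}

\begin{proof}
Since $x_{\gamma\eta}=x_\gamma+\gamma\cdot x_\eta$, the first formula defines a derivation $\Omega_\hor\to W$. It is $*$-preserving because $(x_\gamma\omega)^*=-(\gamma^{-1}\cdot x_\gamma)\omega^*=x_{\gamma^{-1}}\omega^*$. The second formula, for $x\in\ff^1$, defines a $*$-preserving derivation on the free algebra $U(\ff)$. It then holds on all of $\ff$, since $w(\ff^1)$ centralises $\ff$.

For $x\in\ff^1$ and $y=\gamma\cdot x$, we compute
\begin{align*}
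(-1)^{|\omega|}\bigl(\du\omega\,x+(-1)^{|\omega|}\omega\,\du x\bigr)&=\bigl(x_\gamma y+\gamma\cdot\partial x-w(y)\bigr)\omega-y\nabla\omega,\\
\du y\,\omega-y\,\du\omega&=\bigl(\partial y-w(y)-yx_\gamma\bigr)\omega-y\nabla\omega .
\end{align*}
These agree by \eqref{eq:gauge}, so that $\du$ respects \eqref{eq:cross}. Next,
\[
\du^2\omega=(\du x_\gamma-x_\gamma^2+K_\gamma)\,\omega=0,\qquad \du^2x_\gamma=[x_\gamma^2-K_\gamma,x_\gamma]-\du_BK_\gamma=0.
\]
Finally, $P$ and $\du P$ generate $\Omega_\hor=P\cdot\Omega_B$, and hence also $x_\gamma=\sum_i(\du u_i-\nabla u_i)u_i^*$.
\end{proof}

Choose an ordered homogeneous basis $(y_a)$ for a graded complement of $\fr$ in $\ff$. Let $y^I$ range over the ordered monomials in the $y_a$ in which no odd element is repeated. By the Poincar\'e--Birkhoff--Witt theorem, the $\bar y^I$ form a basis of $U(\fl)$, and the $y^I$ form a basis of $U(\ff)$ as a right $U(\fr)$-module.

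\begin{lemma}\label{lem:pbw}
Let $\chi:R\to\fz$ be equivariant of degree $0$, and let $I_\chi$ be the ideal of $W$ generated by $M=\{r-\chi(r)\mid r\in\fr\}$. Then $W/I_\chi$ is a free right $\Omega_\hor$-module with basis $(y^I)$.
\end{lemma}

\begin{proof}
For $x\in\ff$, $r\in\fr$, and $\omega\in(\Omega_\hor)_\gamma$, we have
\begin{align*}
[x,r-\chi(r)]&=[x,r]=[x,r]-\chi([x,r]),\\
\omega\,(r-\chi(r))&=(-1)^{|\omega||r|}\bigl(\gamma\cdot r-\chi(\gamma\cdot r)\bigr)\omega .
\end{align*}
Hence, the left ideal $WM$ is two-sided and equals $I_\chi$.

Now consider the subalgebra $W'=U(\fr)\otimes\Omega_\hor$. Since $\chi$ annihilates $[\fr,\fr]$ and $\Zent(\Omega_B)$ is graded commutative, $\chi$ extends to an algebra homomorphism $U(\fr)\to\Zent(\Omega_B)$. By equivariance, this extends to an algebra homomorphism $W'\to\Omega_\hor$ that is the identity on $\Omega_\hor$. Its kernel $I'$ is the ideal of $W'$ generated by $M$, since $\Omega_\hor$ spans $W'$ modulo that ideal. Thus, $I_\chi=WM\subseteq WI'\subseteq I_\chi$. As $W=\bigoplus_Iy^IW'$, we conclude that $I_\chi=\bigoplus_Iy^II'$, while $W'=\Omega_\hor\oplus I'$.
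\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First, let $\chi$ satisfy \eqref{eq:main}. The generators $r-\chi(r)$ of $I_\chi$ are skew-adjoint and of weight $e$, and
\[
\du(r-\chi(r))=\partial r-w(r)-\du_B\chi(r)=\partial r-\chi(\partial r).
\]
By Lemmata~\ref{lem:universal} and~\ref{lem:pbw}, $\Omega_\chi=W/I_\chi$ is therefore a $*$-exterior algebra over $P$ that contains $\Omega_\hor$. The assignments
\begin{equation}\label{eq:coaction}
\delta\omega=\omega\otimes\gamma,\qquad\delta x=x\otimes1+1\otimes\bar x
\end{equation}
respect \eqref{eq:cross} and \eqref{eq:rel}. They commute with the differentials, since
\begin{align*}
\delta(\du\omega)&=\du\omega\otimes\gamma+(-1)^{|\omega|}\omega\otimes\bar x_\gamma\gamma=\du(\omega\otimes\gamma),\\
\delta(\du x)&=(\partial x-w(x))\otimes1+1\otimes\overline{\partial x}=\du(\delta x).
\end{align*}
Thus, $\Omega_\chi$ is complete. Let $a=\sum_Iy^I\omega_I$ be non-zero, homogeneous, and of weight $\gamma$, and let $n$ be the largest degree of a monomial $y^I$ with $\omega_I\ne0$. The component of $\delta a$ in $\Omega_\chi\otimes\Omega_G^n$ is
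\begin{equation}\label{eq:top}
\sum\nolimits_{|y^I|=n}(-1)^{n|\omega_I|}\,\omega_I\otimes\bar y^I\gamma ,
\end{equation}
which is non-zero by Proposition~\ref{prop:calculi}. Hence, $a$ is horizontal if and only if $n=0$, so that $\Omega_\chi$ is a total calculus over $\Omega_\hor$.

Next, let $\Omega_P$ be any total calculus over $\Omega_\hor$, and apply Lemma~\ref{lem:frames} to $A=\Omega_P$. The map $\du-\nabla:\Omega_\hor\to\Omega_P$ is a $*$-preserving derivation that vanishes on $\Omega_B$. Hence, there are unique $\theta_\gamma\in C^1$ with
\begin{equation}\label{eq:theta}
\du\omega=\theta_\gamma\omega+\nabla\omega\qquad(\omega\in(\Omega_\hor)_\gamma).
\end{equation}
Exactly as for $K_\gamma$, we find that $\theta_{\gamma\eta}=\theta_\gamma+\Phi_\gamma(\theta_\eta)$ and $\theta_\gamma^*=-\theta_\gamma$. Applying $\du$ and $\delta$, respectively, to \eqref{eq:theta} for $\omega=u_i$ and then cancelling the frame gives
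\[
\du\theta_\gamma=\theta_\gamma^2-K_\gamma,\qquad\delta\theta_\gamma=\theta_\gamma\otimes1+1\otimes\bar x_\gamma.
\]
Therefore, $x_\gamma\mapsto\theta_\gamma$ extends the inclusion of $\Omega_\hor$ to a morphism of $*$-exterior algebras $\varpi:W\to\Omega_P$, which is surjective because $P$ and $\du P$ generate $\Omega_P$. It maps $\ff$ equivariantly into $C$, and by induction on brackets,
\begin{equation}\label{eq:primitive}
\delta\varpi(x)=\varpi(x)\otimes1+1\otimes\bar x\qquad(x\in\ff).
\end{equation}

Let $r\in\fr$. By \eqref{eq:primitive}, the skew-adjoint form $\chi(r)\coloneqq\varpi(r)$ is horizontal. It lies in $C$, and hence in $\fz$. Since $\varpi(\ff)$ centralises $\Omega_B$, the map $\chi$ annihilates $[\ff,\fr]$. Moreover, $\du_B\chi(r)=\varpi(\du r)=\chi(\partial r)-w(r)$. Thus, $\chi$ is an equivariant solution of \eqref{eq:main}, and $\varpi$ descends to a surjection $\Omega_\chi\to\Omega_P$. This map is injective: for non-zero $a$ as above, \eqref{eq:primitive} shows that $\delta\varpi(a)$ again has the non-zero component \eqref{eq:top}.

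Finally, an isomorphism of total calculi preserves the forms $\theta_\gamma$, and hence $\chi$. In $\Omega_\chi$ itself, $\theta_\gamma=x_\gamma$, so that this procedure returns $\chi$.
\end{proof}

\subsection{Regular and multiplicative connections}

We now identify the geometric meaning of $\chi$. In the present setting, a \emph{connection} in the sense of \cite{BM,D2} is a real-linear map $s$ from $V$ to the skew-adjoint $1$-forms of weight $e$, such that $\delta s(v)=s(v)\otimes1+1\otimes v$. It is \emph{regular} if $\omega\,s(v)=(-1)^{|\omega|}s(\gamma\cdot v)\,\omega$ for all $\omega\in(\Omega_\hor)_\gamma$. It is \emph{multiplicative} if it extends to an algebra homomorphism on $U(\fl)$.

\begin{corollary}\label{cor:regular}
Regular connections on $\Omega_\chi$ correspond bijectively to equivariant linear extensions $a:\ff^1\to\fz^1$ of $\chi|_{R^1}$. A regular connection is multiplicative if and only if $\chi$ vanishes on $R^{\ge2}$.
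\end{corollary}

\begin{proof}
The correspondence is $s(\bar x)=x-a(x)$. By \eqref{eq:coaction} and \eqref{eq:rel}, this matches connections with linear extensions $a$ of $\chi|_{R^1}$ that take skew-adjoint values in $\Omega_B^1$. By \eqref{eq:cross}, regularity says that $a$ is central and equivariant. In that case, the Lie homomorphism $\ff\to\Omega_\chi$ extending $x\mapsto x-a(x)$ agrees with the canonical one on $\ff^{\ge2}$. It therefore restricts to $0$ on $\fr^1$ and to $\chi$ on $\fr^{\ge2}$.
\end{proof}

\section{NC principal \texorpdfstring{$\U$}{U(1)}-bundles with connection}\label{sec:4}

From now on, $G=\U$. We use the notation of Example~\ref{ex:circle} and write $j$ for the weight $z^j$.

\subsection{The correspondence with line bimodules}

Let $\dPic(B)$ be the groupoid of Hermitian line $B$-bimodules with Hermitian bimodule connection \cite[\S2.3]{C}. A \emph{topological quantum principal $\U$-bundle} over $B$ is a $\bZ$-graded unital pre-$\mathrm C^*$-algebra $P$ with $P_0=B$ that has frames of every weight and on which $\U$ acts isometrically. We use the following result of \'Ca\'ci\'c \cite[\S3.3]{C}: passing to weight $1$ is an equivalence from the groupoid of topological quantum principal $\U$-bundles over $B$ with horizontal calculus to $\dPic(B)$. Here, $(\Omega_\hor)_1\cong P_1\otimes_B\Omega_B$, the braiding is given by multiplication in $\Omega_\hor$, and the connection is $\nabla$. The Fr\"ohlich automorphism $\Phi$ and the curvature $\bF$ of the resulting object $E$ satisfy
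\[
\Phi=\Phi_z,\qquad K\coloneqq K_z=\iu\,\Phi(\bF).
\]
In particular, equation \eqref{eq:main} depends only on the isomorphism class of $E$.

\begin{definition}
An \emph{$\Omega_G$-bundle with connection} over $B$ is a triple $(P,\Omega_P,\theta)$, where:
\begin{enumerate}
\item $P$ is a topological quantum principal $\U$-bundle over $B$;
\item $\Omega_P$ is a complete calculus on $P$ whose horizontal forms of weight $0$ are identified with $(\Omega_B,\du_B)$;
\item $\theta$ is a skew-adjoint $1$-form of weight $0$ that satisfies $\delta\theta=\theta\otimes1+1\otimes\bar\xi$ and centralises $\Omega_B$.
\end{enumerate}
Isomorphisms are isomorphisms of weight-graded $*$-exterior algebras that are isometric on $P$, fix $\Omega_B$, and preserve $\theta$.
\end{definition}

The requirement that $\theta$ centralise $\Omega_B$ is forced if the associated line bundle is to belong to $\dPic(B)$. Indeed, for horizontal $\omega$ of weight $1$ and $\beta\in\Omega_B$,
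\[
(\du-\theta)(\beta\omega)-\du_B\beta\,\omega-(-1)^{|\beta|}\beta\,(\du-\theta)\omega=-[\theta,\beta]\,\omega,
\]
so it is precisely the left Leibniz rule for the covariant derivative $\du-\theta$.

\begin{theorem}\label{thm:equiv}
Let $\Omega_G$ be any bicovariant calculus on $\U$. The groupoid of $\Omega_G$-bundles with connection over $B$ is equivalent to the following groupoid. Its objects are pairs $(E,\chi)$, where $E$ is an object of $\dPic(B)$ and $\chi$ is an equivariant solution of \eqref{eq:main} for $E$. Its arrows $(E,\chi)\to(E',\chi')$ are the arrows $E\to E'$ of $\dPic(B)$ if $\chi=\chi'$, and there are none otherwise. Under this equivalence, $E$ is $P_1$ with the connection $\du-\theta$.
\end{theorem}

\begin{proof}
Let $(P,\Omega_P,\theta)$ be given, and let $\Omega_\hor$ be its algebra of horizontal forms. Using the action of Lemma~\ref{lem:frames}, whose proof does not involve $\nabla$, put $\theta_j=\frac{\Phi^j-1}{\Phi-1}\theta$. The frame formula for $\Phi$ gives $\delta\theta_j=\theta_j\otimes1+1\otimes\bar x_{z^j}$. Hence, $\nabla\omega\coloneqq\du\omega-\theta_j\omega$ is horizontal for horizontal $\omega$ of weight $j$. Since $(\theta_j)$ is a cocycle of skew-adjoint forms, $\nabla$ is a $*$-preserving derivation extending $\du_B$, as in Lemma~\ref{lem:universal}. Conversely, $\nabla$ determines $\theta$ by \eqref{eq:theta}.

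Thus, a bundle with connection is the same thing as a horizontal calculus together with a total calculus over it. By Theorem~\ref{thm:main}, an isomorphism of horizontal calculi extends to the total calculi if and only if the maps $\chi$ agree, and the extension is unique. Now apply the equivalence of \cite[\S3.3]{C}.
\end{proof}

We say that $E$ is \emph{associated} with the bundle corresponding to $(E,\chi)$. If $\Omega_G$ has type $0$, then $w$ vanishes on $R$, so every $E$ is associated with some $\Omega_G$-bundle. The remaining types are settled as follows.

\begin{corollary}\label{cor:exist}
Let $f\in\bR[t]$ be monic with $f(0)\neq0$. An object $E$ of $\dPic(B)$ is associated with an $\Omega_G$-bundle for some $\Omega_G$ of type $f$ if and only if there are $\alpha\in\fz^1$ and $h\in\fz^2$, such that
\begin{equation}\label{eq:exist}
f(\Phi)K=h-\du_B\alpha,\qquad\tilde f(\Phi)h=0.
\end{equation}
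If $f(\Phi)[\bF]=0$ in $H^2(\Zent(\Omega_B))$, then every $\Omega_G$ of type $f$ will do.
\end{corollary}

\begin{proof}
The module $R^1$ is freely generated by $f\xi$, and $w(f\xi)=f(\Phi)K$. Given $\chi$, take $\alpha=\chi(f\xi)$ and $h=\chi(\partial(f\xi))$. Conversely, suppose that \eqref{eq:exist} holds, so that $h$ is closed. For the maximal prolongation, $R^2\cong\bR[t^{\pm1}]/(\tilde f)$ and $R^{\ge3}=0$, so the same two formulae define a solution $\chi$. Finally, if $f(\Phi)K=-\du_B\alpha$, then $\chi(f\xi)=\alpha$ and $\chi(R^{\ge2})=0$ define a solution for any calculus of type $f$.
\end{proof}

\subsection{One-dimensional fibres}

For $\Omega_G=\Omega_\kappa$ with $\kappa>0$, the pairs $(P,\Omega_P)$ above are $\kappa$-differentiable quantum principal $\U$-bundles in exactly the sense of \cite[\S3.4]{C}. The Chevalley--Eilenberg extension used there is the subalgebra $\bigoplus_j(\Omega_P)_j\otimes U(\fl)z^j$ of $\Omega_P\otimes\Omega_\kappa$, and the vertical coevaluation is $\delta$.

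\begin{corollary}\label{cor:kappa}
Let $\kappa\in\bR^\times$. The $\Omega_\kappa$-bundles with connection with which $E$ is associated are classified up to isomorphism by the pairs $(\alpha,h)\in\fz^1\times\fz^2$ that satisfy
\begin{equation}\label{eq:kappa}
(\Phi-\kappa)K=\kappa(1+\kappa)h-\du_B\alpha,\qquad\Phi(h)=\kappa^2h,\qquad\du_Bh=0.
\end{equation}
The corresponding calculus is $\Omega_P=\Omega_\hor\oplus\theta\,\Omega_\hor$, where, for $p\in P_1$,
\[
p\,\theta=(\kappa\theta+\alpha)p,\qquad\theta^2=h,\qquad\du p=\theta p+\nabla p,\qquad\du\theta=h-K.
\]
It admits a regular connection if and only if $\alpha\in(\Phi-\kappa)\fz^1$.
\end{corollary}

\begin{proof}
Here, $R^1$ is freely generated by $(t-\kappa)\xi$, the space $R^2$ is spanned by $\xi^2$, on which $t$ acts as $\kappa^2$, and $R^{\ge3}=0$. Put $\alpha=\chi((t-\kappa)\xi)$ and $h=\chi(\xi^2)$. By \eqref{eq:onedim}, equivariance and \eqref{eq:main} reduce to \eqref{eq:kappa}. The last claim is Corollary~\ref{cor:regular}.
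\end{proof}

The connection $1$-forms of \cite{C} are the forms $\theta/2\pi\iu$ for which $\alpha=0$ and $h=0$. In that case, \eqref{eq:kappa} becomes \eqref{eq:eigen}, and Theorem~\ref{thm:equiv} restricts to \'Ca\'ci\'c's equivalence. Even an eigenvector, however, gives rise to further bundles.

\begin{definition}
Suppose that $\Phi(\bF)=\kappa^2\bF$ for some $\kappa\in\bR\setminus\{0,-1\}$. The \emph{square-root bundle} of $E$ with parameter $\kappa$ is the $\Omega_\kappa$-bundle given by the solution
\[
\alpha=0,\qquad h=\frac{\kappa-1}{\kappa+1}\,K
\]
of \eqref{eq:kappa}.
\end{definition}

\begin{example}\label{ex:hopf}
Let $q\in(0,\infty)\setminus\{1\}$. Let $E$ be the $q$-monopole over $B=\mathcal O_q(\CP^1)$ with its $2$-dimensional calculus, so that $P=\mathcal O_q(\SU(2))$. By \cite[\S3.3]{C}, we have $\fz^1=0$, $\fz^2=\bR K\neq0$, and $\Phi(K)=q^2K$. Thus, \eqref{eq:kappa} becomes
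\[
(q^2-\kappa)K=\kappa(1+\kappa)h,\qquad(q^2-\kappa^2)h=0.
\]
There is a solution exactly when $\kappa\in\{q^2,q,-q\}$, and it is then unique. The first value gives Woronowicz's $3$-dimensional calculus, and the other two give square-root bundles. The underlying first-order calculi are not new; see Heckenberger's classification of left-covariant calculi for transcendental $q$ \cite{H}. Here, left covariance was not assumed.
\end{example}

\begin{example}\label{ex:heis}
Let $E$ be the real multiplication instanton over a smooth NC $2$-torus, with fundamental unit $\epsilon>1$. By \cite[\S\S2.4, 3.4]{C}, $\Zent(\Omega_B)$ is the Grassmann algebra on two closed $1$-forms $e^1,e^2$, the automorphism $\Phi$ acts in degree $k$ as $\epsilon^k$, and $K\ne0$. Hence, \eqref{eq:kappa} is solvable exactly when $\kappa\in\{\epsilon^2,\epsilon,-\epsilon\}$, with $h$ determined and $\alpha$ arbitrary. For $\kappa=\epsilon$ and $\alpha\ne0$, the bundle has no regular connection.
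\end{example}

\subsection{The least dimension of the fibre}

\begin{example}[{see \cite[\S2.4]{C}}]\label{ex:classical}
Let $\Omega_B$ be the de Rham algebra of a closed manifold $X$. Let $\phi$ be a diffeomorphism of $X$, and let $L$ be a Hermitian line bundle with unitary connection. Twisting the sections of $L$ by $\phi^*$ yields an object $E(\phi,L)$ of $\dPic(B)$ for which $\Phi=\phi^*$ and $\iu\bF$ is the curvature of $L$.
\end{example}

\begin{example}\label{ex:sphere}
Take $X=\CP^1$, $\phi(\zeta)=2\zeta$, and $\deg L\ne0$. Since $\phi^*$ is trivial on cohomology, Corollary~\ref{cor:exist} shows that $E(\phi,L)$ is associated with a bundle whose fibre carries the ordinary de Rham calculus $\Omega_1$.

By contrast, no total calculus of finite fibre dimension over the same horizontal forms has a regular connection. Otherwise, let $a$ be as in Corollary~\ref{cor:regular}, and put $K'=K+\du_Ba(\xi)$. Then $\int_XK'\ne0$ and $f(\Phi)K'=\chi(\partial(f\xi))$, so the forms $\Phi^kK'$ span a finite-dimensional space. They have the same $L^1$-norm, and so they are uniformly bounded. Hence, there is a constant $c$ with
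\[
\int_{|\zeta|<2^k\varrho}|K'|=\int_{|\zeta|<\varrho}|\Phi^kK'|\le c\varrho^2
\]
for all $k$ and $\varrho>0$. Letting $k\to\infty$ and then $\varrho\to0$ gives $K'=0$, a contradiction.
\end{example}

Given an object $E$ of $\dPic(B)$, let $n(E)\in\mathbb N_0\cup\{\infty\}$ be the least fibre dimension of a bundle with connection with which $E$ is associated. Let $m(E)$ be the dimension of the span of $\{\Phi^k[\bF]\mid k\in\bZ\}$ in $H^2(\Zent(\Omega_B))$.

\begin{theorem}\label{thm:dim}
Every Hermitian line $B$-bimodule with connection $E$ satisfies
\begin{equation}\label{eq:bounds}
n(E)\le m(E)\le\tfrac12\,n(E)\bigl(n(E)+3\bigr).
\end{equation}
In particular, $n(E)\le b_2(X)$ over a closed manifold $X$. These bounds are optimal in the following sense.
\begin{enumerate}
\item For each $m\ge1$, there are a closed manifold $X$ and an $E$ over $X$, such that $n(E)=m(E)=b_2(X)=m$.
\item For each $n\ge1$, there are $B$ and $E$ with $n(E)=n$ and $m(E)=n(n+3)/2$.
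\item There are $B$ and $E$ with $n(E)=\infty$.
\end{enumerate}
\end{theorem}

\begin{lemma}[cf.\ Mignotte \cite{Mi}]\label{lem:pisot}
Let $m\ge2$, and let $\lambda_1,\dots,\lambda_m$ be the roots of $t^m-3t^{m-1}-1$. If $\prod_i\lambda_i^{a_i}=1$ for integers $a_i$, then $a_1=\dots=a_m$.
\end{lemma}

\begin{proof}
By Rouch\'e's theorem, all roots but one, say $\lambda_1$, lie in the open unit disc. The polynomial is irreducible over $\bQ$, since a non-constant monic integral factor omitting $\lambda_1$ would have a non-zero constant term of modulus less than $1$. After applying a Galois automorphism, we may therefore assume that $a_1=\max_ia_i$. As $\prod_i|\lambda_i|=1$, we have $\prod_{i\ge2}|\lambda_i|^{a_i-a_1}=1$. Each factor is at least $1$, with equality only if $a_i=a_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
If $m(E)<\infty$, apply the last claim of Corollary~\ref{cor:exist} to the minimal polynomial of $\Phi$ on the span of the orbit of $[\bF]$. This gives $n(E)\le m(E)$. Conversely, if $E$ is associated with a bundle of type $f\ne0$, then \eqref{eq:exist} gives
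\begin{equation}\label{eq:annihilate}
(\tilde ff)(\Phi)[\bF]=0.
\end{equation}
The bound on $\deg\tilde f$ from Example~\ref{ex:circle} now completes the proof of \eqref{eq:bounds}.

We turn to (1). Example~\ref{ex:sphere} settles $m=1$, so let $m\ge2$ and $g=t^m-3t^{m-1}-1$. Let $X$ be the connected sum of $m$ copies of $S^2\times S^3$. By a theorem of Barden \cite[Thm~2.2]{Ba}, every automorphism of the second homology of a simply connected closed $5$-manifold that preserves the linking form and $w_2$ is induced by a diffeomorphism. Since $X$ is spin and $H_2(X;\bZ)=\bZ^m$, we may choose $\phi$ so that $H^2(X;\bZ)\cong\bZ[t]/(g)$ with $\phi^*=t$. Let $c_1(L)$ correspond to $1$. Then $E=E(\phi,L)$ has $m(E)=m$.

Suppose that $E$ is associated with a bundle of type $f$, where $f$ has roots $\kappa_1,\dots,\kappa_n$ and $n<m$. By \eqref{eq:annihilate}, $g$ divides $\tilde ff$. Hence, each root $\lambda_i$ of $g$ is a monomial in the $\kappa_k$ with a non-zero exponent vector $\nu_i\in\mathbb N_0^n$. Since $n<m$, there is a non-trivial integral relation $\sum_ia_i\nu_i=0$, whence $\prod_i\lambda_i^{a_i}=1$. By Lemma~\ref{lem:pisot}, $\sum_i\nu_i=0$, which is absurd.

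For (2) and (3), let $g\in\bQ[t]$ be either zero or monic with $g(0)\ne0$. Consider the torsion-free Abelian group $A=\bZ\oplus\bQ[t^{\pm1}]/(g)$. Let $\Omega_B$ be the direct limit of the de Rham algebras of the tori dual to the finitely generated subgroups of $A$, with the supremum norm on $B=\Omega_B^0$. This is a graded commutative $*$-exterior algebra, and its translation-invariant forms $\bigwedge(A\otimes\bC)$ map isomorphically onto its cohomology. The automorphism $1\oplus t$ of $A$ induces an automorphism of $(\Omega_B,\du_B)$ that is isometric on $B$. Put $u=(1,0)$ and $v=(0,1)$. On the $2$-torus dual to $\bZ u+\bZ v$, take a line bundle of degree $1$ with translation-invariant curvature. Extend scalars to $B$ and twist by the automorphism, as in Example~\ref{ex:classical}. For the resulting $E$, the form $\bF$ is a non-zero multiple of $u\wedge v$, and $\Phi^k(u\wedge v)=u\wedge t^kv$. Hence, both $\bF$ and $[\bF]$ have annihilator $(g)$ in $\bR[t^{\pm1}]$.

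Taking $g=0$ gives $m(E)=\infty$, which proves (3). For (2), let $f=\prod_{i=1}^n(t-\kappa_i)$ for distinct primes $\kappa_i$. The products $\kappa_i\kappa_k$ with $i\le k$ are distinct and are not roots of $(t-1)f$, so that $\tilde f=\prod_{i\le k}(t-\kappa_i\kappa_k)$ by \eqref{eq:roots}. Take $g=\tilde ff$, so that $m(E)=n(n+3)/2$. Then \eqref{eq:exist} holds with $\alpha=0$ and $h=f(\Phi)K$. Thus, $n(E)\le n$, and equality follows from \eqref{eq:bounds}.
\end{proof}

\section{The lifting problem for commutator representations}\label{sec:5}

We recall some terminology from \cite[\S4.3]{C}. A \emph{bounded commutator representation} $(H,\pi,D)$ of $(B;\Omega_B,\du_B)$ consists of a $\bZ/2\bZ$-graded pre-Hilbert space $H$, a bounded even $*$-representation $\pi$ of $B$, and an odd symmetric operator $D:H\to H$, such that $\du_Bb\mapsto\iu[D,\pi(b)]$ extends to a bimodule map $\pi_D$ from $\Omega_B^1$ to the bounded adjointable operators. It is \emph{faithful} if $\pi$ is isometric and $\pi_D$ is injective. A \emph{locally bounded commutator representation} of $(P,\Omega_P)$ is defined in the same way on a weight-graded space $\bigoplus_jH_j$, with $\pi$ equivariant and $D$ weight-preserving, except that represented $1$-forms need only be bounded on each $H_j$.

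Given $(H,\pi,D)$, $\beta\in\Omega_B^1$, and a frame $(u_i)$ of weight $j$, define an operator on $P_j\otimes_BH$ by
\[
\rho_j[\beta](p\otimes\psi)=\sum\nolimits_iu_i\otimes\pi_D(u_i^*\beta p)\psi .
\]
The following extends the lifting construction of \cite[\S4.3]{C}, on which its proof is modelled.

\begin{theorem}\label{thm:lift}
Let $(P,\Omega_P,\theta)$ be a bundle with connection of finite fibre dimension $n$, and let $(H,\pi,D)$ be a faithful bounded commutator representation of $(B;\Omega_B,\du_B)$.
\begin{enumerate}
\item There is a faithful locally bounded commutator representation $(\tilde H,\tilde\pi,\tilde D)$ of $(P,\Omega_P)$ whose weight $0$ part is $(S\otimes H,1\otimes\pi,J_0\otimes D)$, where $S$ is a finite-dimensional Hilbert space with grading $J_0$.
\item Suppose, moreover, that $\Omega_G=\Omega_\kappa$ with $\kappa>0$, that $\alpha=0$, and that
\begin{equation}\label{eq:equicont}
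\sup\nolimits_{j\in\bZ}\kappa^j\,\|\rho_j[\beta]\|<\infty\qquad(\beta\in\Omega_B^1).
\end{equation}
Let $N$ act on $\tilde H_j$ as $\kappa^{j/2}$. Then $N\tilde\pi_{\tilde D}(\omega)N$ is bounded for every $\omega\in\Omega_P^1$. In particular, $D^N=N\tilde DN$ has bounded twisted commutators $D^N\tilde\pi(p)-\kappa^k\tilde\pi(p)D^N$ for all $p\in P_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pbw}, we have $(\Omega_P^1)_0=\Omega_B^1\oplus\bigoplus_{a=1}^ny_aB$, where the $y_a$ are skew-adjoint, free over $B$, and commute with $B$. Choose $S\neq0$ with linearly independent odd self-adjoint operators $J_1,\dots,J_n$. Put $H'=S\otimes H$ and $D'=J_0\otimes D$, and define
\[
c\Bigl(\beta+\sum\nolimits_ay_ab_a\Bigr)=J_0\otimes\pi_D(\beta)+\iu\sum\nolimits_aJ_a\otimes\pi(b_a).
\]
This is an injective $*$-preserving $B$-bimodule map with $c(\du b)=\iu[D',b]$.

Let $\tilde H=\bigoplus_jP_j\otimes_BH'$, and let $\tilde\pi$ be left multiplication. It is isometric, being induced from an isometric representation of $B$ along the faithful conditional expectation given by averaging over $\U$. For $\omega\in(\Omega_P^1)_j$ and $\psi\in H'$, put $\omega\cdot\psi=\sum_iu_i\otimes c(u_i^*\omega)\psi$. This vector is characterised by
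\begin{equation}\label{eq:pairing}
\langle p\otimes\psi',\omega\cdot\psi\rangle=\langle\psi',c(p^*\omega)\psi\rangle\qquad(p\in P_j,\ \psi'\in H').
\end{equation}
It follows that $(p\omega b)\cdot\psi=\tilde\pi(p)(\omega\cdot b\psi)$ for $p\in P$ and $b\in B$. Define
\[
\tilde D(p\otimes\psi)=-\iu\,(\du p)\cdot\psi+p\otimes D'\psi,\qquad\tilde\pi_{\tilde D}(\omega)(p\otimes\psi)=(\omega p)\cdot\psi.
\]
The operator $\tilde D$ is well defined because $c(\du b)=\iu[D',b]$, and it is odd and weight-preserving. It is symmetric, since for $p,p'\in P_j$ and $b=p^*p'$,
\[
\langle p\otimes\psi,\tilde D(p'\otimes\psi')\rangle-\langle\tilde D(p\otimes\psi),p'\otimes\psi'\rangle=\langle\psi,(-\iu c(\du b)-[D',b])\psi'\rangle=0.
\]
The map $\tilde\pi_{\tilde D}$ is $P$-bilinear, it is $*$-preserving by \eqref{eq:pairing}, and $\iu[\tilde D,\tilde\pi(p)]=\tilde\pi_{\tilde D}(\du p)$ by the Leibniz rule. A frame embeds each $\tilde H_j$ isometrically in a finite power of $H'$, where $\tilde\pi_{\tilde D}(\omega)$ becomes a finite matrix with entries in the range of $c$. This gives local boundedness. If $\omega$ has weight $j$ and $\tilde\pi_{\tilde D}(\omega)$ vanishes on $\tilde H_0$, then $c(u_i^*\omega)=0$ for all $i$, so that $\omega=\sum_iu_iu_i^*\omega=0$. Since different weights map $\tilde H_0$ into orthogonal subspaces, this proves (1).

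For (2), note that $\theta p=\kappa^{-j}p\theta$ for $p\in P_j$. Hence, $N\tilde\pi_{\tilde D}(\theta)N=1\otimes c(\theta)$ is bounded. For $\beta\in\Omega_B^1$, the operator $N\tilde\pi_{\tilde D}(\beta)N$ acts on $\tilde H_j$ as $\kappa^jJ_0\otimes\rho_j[\beta]$, so it is bounded by \eqref{eq:equicont}. Finally, $\Omega_P^1=P\theta+P\Omega_B^1$, and $N\tilde\pi(p)=\kappa^{k/2}\tilde\pi(p)N$ for $p\in P_k$. The same identity shows that the twisted commutator equals $\kappa^{k/2}N[\tilde D,\tilde\pi(p)]N$.
\end{proof}

\begin{example}\label{ex:twist}
We continue from Examples~\ref{ex:hopf} and~\ref{ex:heis}. For the bundles with $\alpha=0$ and parameters $q^2$ and $\epsilon^2$, it is shown in \cite[\S4.4]{C} that no single modular symmetry makes all the represented $1$-forms of a faithful lift bounded. We claim that Theorem~\ref{thm:lift}(2) applies to the square-root bundles with parameters $q$ and $\epsilon$, for every faithful $(H,\pi,D)$. The necessary estimates are those of \emph{loc.\ cit.}, which we recall.

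For the $q$-monopole, $\Omega_B^1=P_{-2}e^+\oplus P_2e^-$, where $e^\pm p=q^{-j}pe^\pm$ for $p\in P_j$. Using frames of weight $\pm2$, define bounded $B$-linear maps $\tau_\pm:H\to P_{\pm2}\otimes_BH$ by $\tau_\pm\psi=\sum_iu_i\otimes\pi_D(u_i^*e^\pm)\psi$. Then $q^j\rho_j[xe^\pm]$ is $1\otimes\tau_\pm$ followed by multiplication by $x$, so its norm is at most $\|x\|\|\tau_\pm\|$. For the real multiplication instanton, $e^1$ and $e^2$ generate $\Omega_B^1$, and $\epsilon^j\rho_j[e^i]=1\otimes\pi_D(e^i)$. Thus, \eqref{eq:equicont} holds in both cases.

In particular, the spin Dirac operator on quantum $\CP^1$, which is faithful \cite[\S4.3]{C}, lifts to a faithful representation of a $3$-dimensional total calculus on quantum $\SU(2)$ with a single twist. Dirac operators on quantum $\SU(2)$ with a single twist go back to Kaad--Senior \cite{KS}; see also Kaad--Kyed \cite{KK}. What Example~\ref{ex:hopf} adds is a differentiable principal bundle over the full calculus of quantum $\CP^1$ from which such an operator arises.
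\end{example}

\begin{remark}
The square root in these examples has a general explanation. Let $B$ carry a Riemannian geometry of dimension $d$ with Hodge operator $\star$, and let $E$ be $\star$-conformal with constant factor $\mu>0$ \cite[\S4.1]{C}. The frame formula extends $\Phi$ to the commutant of $B$ in $\Omega_B$, where conformality gives $\Phi^{-1}\star=\mu^{d-2k}\star\Phi^{-1}$ in degree $k$. Suppose that $\bF\ne0$ and $\Phi(\bF)=\kappa_0\bF$ with $\kappa_0>0$. The non-zero central element $b=\star(\bF\star\bF)$ then satisfies $\Phi^{-1}(b)=\kappa_0^{-2}\mu^{-4}b$. Since $\Phi$ is isometric on the centre of $B$, we have $\kappa_0=\mu^{-2}$. Hence, the vertical modular automorphism of \cite[\S4.2]{C}, which acts in weight $j$ as $\kappa_0^{-j}$, is the square of the horizontal one, which acts as $\mu^j$. It is the parameter $\sqrt{\kappa_0}$ that matches the horizontal scaling.
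\end{remark}

\begin{remark}
For $\kappa\ne1$, Theorem~\ref{thm:lift}(2) cannot be strengthened to give compact resolvent, by any weight-preserving choice of $D^N$ with the same twist. Suppose that $\kappa<1$, and let $m_j$ be the infimum of $\|D^N\psi\|$ over unit vectors $\psi\in\tilde H_j$. Choose $v_i\in P_1$ with $\sum_iv_i^*v_i=1$. Applying $D^N$ to the vectors $\tilde\pi(v_i)\psi$ gives $m_{j+1}\le\kappa m_j+c_0$ for a constant $c_0$. Hence, $D^N$ is bounded on an infinite orthonormal sequence. For $\kappa>1$, use $P_{-1}$ instead.
\end{remark}

\end{document}
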